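\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pf}{\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\square$\medskip}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\title{Facets and countable groups of isometries\\ on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a group of isometries of a separable real Banach space, with $-\Id\in G$. Ferenczi and Galego proved that $G$ is the full isometry group of an equivalent norm, provided that the given norm is locally uniformly rotund and that some point separates $G$ and has discrete orbit. We give a short proof, in which the new norm is an explicit formula and the only tool is the Hahn--Banach theorem. The proof works under a weaker hypothesis: it is enough that $f(x_0)>\sup_{g\neq \Id}f(gx_0)$ for some vector $x_0$ and some functional $f$. As a result, their theorems on the representation of finite and countable groups follow without any locally uniformly rotund renorming. An example shows that a separating point with discrete orbit is not sufficient by itself.
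\end{abstract}

\section{Introduction}

Which groups can be turned into the isometry group of a given Banach space by a change of norm? Throughout, spaces are real, and isometries are linear and surjective.

\begin{defi}{\rm (Jarosz \cite{J})} A group is representable in a Banach space $X$ when it is isomorphic to the group of all isometries of some equivalent norm on $X$.
\end{defi}

Bellenot \cite{Bel} showed that $\{-1,1\}$ is representable in every separable space, and Jarosz \cite{J} removed the separability assumption. Gordon and Loewy \cite{GL} showed that in finite dimension every finite linear group containing $-\Id$ is the isometry group of a norm. The main theorem of Ferenczi and Galego extends the results of \cite{Bel} and \cite{GL}. It reads as follows (\cite{FG}, Theorem 6; our numbers refer to the arXiv text of June 2007).

\begin{itemize}
\item Let $X$ be a separable space with a locally uniformly rotund (LUR) norm, and let $G$ be a countable group of isometries of $X$ containing $-\Id$. If some unit vector $x_0$ separates $G$ and has discrete orbit, then $G$ is the isometry group of an equivalent norm on $X$.
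\end{itemize}

The condition on $x_0$ means that $\inf_{g\neq\Id}\norm{gx_0-x_0}>0$. As in \cite{FR}, we call such a point {\em distinguished}.

The proof in \cite{FG} attaches infinitely many small cones to the unit ball. It relies on Bellenot's analysis of a single cone, on a proof that the cones do not interact, and on an inductive choice of two types of vertices. Ferenczi and Rosendal \cite{FR} extended the theorem to certain uncountable groups by the same method, and we know of no other proof. The applications in \cite{FG} also require invariant LUR norms. These come from the theorems of Kadec and of Lancien \cite{L}, and from an appendix on $\ell_p(Y)$ and $c_0(Y)$.

\medskip

In this paper we replace all these ingredients by one elementary argument. We prove that:
\begin{itemize}
\item a bounded group $G$ of isomorphisms of a separable space, containing $-\Id$, is the isometry group of an equivalent norm as soon as $f(x_0)>\sup_{g\neq\Id}f(gx_0)$ for some $x_0\in X$ and $f\in X^*$, Theorem \ref{main};
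\item this hypothesis holds in the situation of Ferenczi and Galego, Theorem \ref{LUR}, and also in their two variants, for spaces with the Radon--Nikodym Property and for finite groups, Theorems \ref{RNP} and \ref{finite};
\item their representation theorems follow directly, Theorems \ref{product} and \ref{central};
\item a distinguished point alone does not suffice, Example \ref{counter}. This answers Question 11 of \cite{FG} in the negative.
\end{itemize}
The separate results of \cite{FG} on complex structures and on hereditarily indecomposable spaces are not considered here.

\medskip

Several ideas come from earlier work. The plan of marking a sequence of nearby orbits at very different scales is that of \cite{Bel} and \cite{FG}. Faces of the ball are used to control isometries in \cite{J}, and explicit suprema of functionals are used to prescribe isometry groups of $c_0$ in \cite{FR}, Section 3. The passage from an LUR norm to a separating functional appears in \cite{FR}, Section 2, and \cite{AFGR}, Section 3. Quadratic averaging of norms is a standard device of renorming theory \cite{DGZ}, and tangent planes to a paraboloid are familiar from the theory of Voronoi diagrams. What we add is a norm whose facets can be listed exactly, whatever the geometry of the initial norm.

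\section{Prescribing the isometries of a separable real Banach space}

\subsection{Norms with prescribed facets}

We first describe the idea. We choose functionals $f_n$ which converge quickly to $f$ and separate the points of $X$. We then write down a norm whose facets are given by the $f_n$ and their translates under $G$, and by nothing else except possibly their limits. An isometry must permute these functionals. After composition with an element of $G$ it fixes the limit $f$. It then fixes each $f_n$, because their distances to $f$ have different orders of magnitude.

For $\phi\in X^*$ and an operator $T$ on $X$, we write $\phi T$ for $\phi\circ T$.

\begin{defi} Let $N$ be an equivalent norm on $X\neq\{0\}$. A functional $\psi\in X^*$ is a facet functional of $N$ if $N=\psi$ on some non-empty open set. We denote by $F(N)$ the norm closure of the set of facet functionals.
\end{defi}

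\begin{lemm}\label{facets} For every isometry $T$ of $N$, the map $\phi\mapsto\phi T$ is a homeomorphism of $F(N)$ onto itself. Every element of $F(N)$ has norm $1$ in the dual of $(X,N)$.
\end{lemm}

\pf If $N=\psi$ on $V$, then $N=\psi T$ on $T^{-1}V$. Applying this to $T$ and $T^{-1}$ gives the first assertion. If $N=\psi$ near a point $z\neq0$, then for $y\in X$ and small $s>0$ we have $\psi(z)+s\psi(y)=N(z+sy)\leq N(z)+sN(y)$. So $\psi\leq N$, with equality at $z$. \pff

\begin{theo}\label{main} Let $X$ be a separable real Banach space and let $G$ be a bounded group of isomorphisms of $X$ containing $-\Id$. Suppose that there are $x_0\in X$ and $f\in X^*$ such that
$$f(x_0)>\sup\{f(gx_0): g\in G,\ g\neq\Id\}. \eqno(*)$$
Then $G$ is the isometry group of an equivalent norm on $X$.
\end{theo}

\pf If $\dim X\leq1$, then $G=\{\pm\Id\}$ and any norm will do, so let $\dim X\geq2$. Taking $g=-\Id$ in $(*)$ shows that $f(x_0)>0$, and we rescale $f$ so that $f(x_0)=1$. We replace the norm by $\sup_{g\in G}\max\{f(gx),\varepsilon\norm{gx}\}$, with $\varepsilon>0$ small. Then $G$ consists of isometries and, for some $0<\gamma\leq1$,
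$$\norm{x_0}=\norm{f}=f(x_0)=1,\qquad f(gx_0)\leq1-\gamma\quad(g\neq\Id).$$

\noindent{\it The norm.} Let $(u_n)_{n\geq1}$ be a dense sequence in the unit sphere of $\ker f$, repetitions being allowed. Choose a functional $u_n^*$ of norm $1$ on $\ker f$ with $u_n^*(u_n)=1$, and extend it to $X$ by $u_n^*(x_0)=0$. Then $\norm{u_n^*}\leq2$, and the $u_n^*$ separate the points of $\ker f$. Put
$$t_n=(\gamma/40)^n,\qquad f_n=(1-t_n^2)f+2t_nu_n^*,$$
and also $t_\infty=0$, $f_\infty=f$. Since $(f_n-f)(u_n)=2t_n$, we have
\begin{equation}\label{size}
2t_n\leq\norm{f_n-f}\leq5t_n\leq\gamma/8.
\end{equation}
In particular the $f_n$ are distinct, have norm at most $2$, and converge to $f$. Let
$$E=\{f_ng:\ 1\leq n\leq\infty,\ g\in G\}.$$
For $g\neq h$ in $G$ we have $\norm{fg-fh}\geq(f-fgh^{-1})(x_0)\geq\gamma$. Together with (\ref{size}), this shows that $E$ is closed and that its non-isolated points are exactly the $fg$, $g\in G$. Define
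$$p(x)=\sup_{\phi\in E}\phi(x),\quad q(x)=\max\Big\{p(x),\frac{\norm{x}}2\Big\},\quad N(x)=\sqrt{\frac{p(x)^2+q(x)^2}{2}}.$$
As $E=-E$, the function $p$ is a seminorm. So $N$ is a $G$-invariant norm, and $\frac13\norm{x}\leq N(x)\leq2\norm{x}$. We show that $F(N)=E$, and deduce that every isometry of $N$ lies in $G$.

\medskip
\noindent{\it Step 1: $E\subset F(N)$.} Fix $n<\infty$ and let $x_n=x_0+t_nu_n$, so that $f_n(x_n)=1+t_n^2$. For $m\neq n$, including $m=\infty$,
$$f_m(x_n)\leq1-t_m^2+2t_mt_n=1+t_n^2-(t_n-t_m)^2\leq1+\tfrac34t_n^2.$$
For $g\neq\Id$ and any $m$,
$$f_m(gx_n)\leq f(gx_0)+\norm{f_m-f}+2t_n\leq1-\gamma+\gamma/8+\gamma/20<1.$$
Also $\norm{x_n}/2<1$. So at the point $x_n$, the functional $f_n$ exceeds $\norm{\cdot}/2$ and every other element of $E$ by at least $t_n^2/4$. Since $E$ is bounded, $p=q=N=f_n$ near $x_n$. Thus $f_n\in F(N)$. As $F(N)$ is closed and $G$-invariant, it contains $E$.

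\medskip
\noindent{\it Step 2: $F(N)\subset E$.} Suppose that $N=\psi\in X^*$ on an open ball $V$ with centre $z$ and radius $r$; we may take $0\notin V$. Write $v(x)=(p(x),q(x))$, and let $|\cdot|$ be the Euclidean norm of the plane, so that $|v|=\sqrt2\,N$. For $x\in V$, the point $(x+z)/2$ is in $V$, and hence
$$|v(x)|+|v(z)|=|v(x+z)|\leq|v(x)+v(z)|.$$
This is the case of equality in the triangle inequality, so $v(x)$ is a positive multiple of $v(z)$. Therefore $p=cN=c\psi$ on $V$, for a constant $c\geq0$.

For each $\phi\in E$, the functional $c\psi-\phi$ is then non-negative on $V$, which gives
$$r\norm{c\psi-\phi}\leq(c\psi-\phi)(z)=p(z)-\phi(z).$$
The infimum of the right-hand side over $\phi\in E$ is $0$, and $E$ is closed, so $c\psi\in E$. By Step 1 and Lemma \ref{facets}, both $c\psi$ and $\psi$ have norm $1$ in the dual of $(X,N)$. Hence $c=1$ and $\psi\in E$. As $E$ is closed, $F(N)\subset E$.

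\medskip
\noindent{\it Step 3: the isometries.} Let $T$ be an isometry of $N$; then $\norm{T}\leq6$ and $\norm{T^{-1}}\leq6$. By Lemma \ref{facets}, $\phi\mapsto\phi T$ is a homeomorphism of $E$, so it sends $f$ to a non-isolated point $fh$, $h\in G$. Replacing $T$ by $Th^{-1}$, we may assume that $fT=f$, and we must show that $T=\Id$.

Fix $n<\infty$ and write $f_nT=f_mg$, with $1\leq m\leq\infty$ and $g\in G$. By (\ref{size}),
$$\norm{f_mg-f}=\norm{(f_n-f)T}\leq30t_n\leq3\gamma/4.$$
If $g\neq\Id$, the left-hand side is at least $\gamma-\gamma/8$, which is impossible. So $g=\Id$, and (\ref{size}) gives $t_m\leq15t_n$. From $f_n-f=(f_m-f)T^{-1}$ we get $t_n\leq15t_m$ in the same way. Since $t_{k+1}\leq t_k/40$ for all $k$, it follows that $m=n$.

Thus $f_nT=f_n$, and so $u_n^*T=u_n^*$, for all $n$. For any $x\in X$, the vector $Tx-x$ lies in $\ker f$ and is annihilated by every $u_n^*$. It is therefore $0$. \pff

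\subsection{Groups of isomorphisms with a distinguished point}

We now check $(*)$ in the three situations considered in \cite{FG}. The first statement contains their main theorem; rotundity is needed at one point only.

\begin{theo}\label{LUR}{\rm (\cite{FG}, Theorem 6)} Let $G$ be a group of isometries of a separable real Banach space $X$, with $-\Id\in G$. Suppose that the norm is LUR at a distinguished unit vector $x_0$. Then $G$ is the isometry group of an equivalent norm on $X$.
\end{theo}

\pf Let $\alpha=\inf_{g\neq\Id}\norm{gx_0-x_0}>0$. By the definition of LUR, there is $\gamma>0$ such that $\norm{x_0+y}\leq2-\gamma$ for all unit vectors $y$ with $\norm{y-x_0}\geq\alpha$. Choose $f\in X^*$ with $\norm{f}=f(x_0)=1$. For $g\neq\Id$ we get $f(gx_0)\leq\norm{x_0+gx_0}-1\leq1-\gamma$, and Theorem \ref{main} applies. \pff

For the next result we use the standard description of the Radon--Nikodym Property by dentability (\cite{DU}, Chapter V). In a space with this property, every non-empty bounded set $A$ has slices $\{a\in A:\phi(a)>\sup_A\phi-\delta\}$, with $\phi\in X^*$ and $\delta>0$, of arbitrarily small diameter.

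\begin{theo}\label{RNP}{\rm (\cite{FG}, Theorem 7)} Let $X$ be a separable real Banach space with the Radon--Nikodym Property. Every bounded group $G$ of isomorphisms of $X$ which contains $-\Id$ and has a distinguished point is the isometry group of an equivalent norm.
\end{theo}

\pf Let $x_0$ be distinguished. Since $G$ is bounded, the distances $\norm{gx_0-hx_0}$, $g\neq h$, have a positive lower bound. So some slice of $Gx_0$, defined by a functional $\phi$, consists of a single point $hx_0$. Then $\phi(hx_0)>\sup_{g\neq h}\phi(gx_0)$, and $(*)$ holds with $f=\phi h$. \pff

\begin{theo}\label{finite}{\rm (\cite{FG}, Theorem 8)} Every finite group $G$ of isomorphisms of a separable real Banach space, with $-\Id\in G$, is the isometry group of an equivalent norm.
\end{theo}

\pf A real vector space is not a finite union of proper subspaces. We may therefore choose $x_0$ such that the points $gx_0$, $g\in G$, are distinct, and then $\phi\in X^*$ such that the numbers $\phi(gx_0)$ are distinct. If $\phi(hx_0)$ is the largest of them, then $(*)$ holds with $f=\phi h$. \pff

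Question 11 of \cite{FG} asks whether Theorem \ref{RNP} holds in all separable spaces, that is, whether $(*)$ may be weakened to the existence of a distinguished point. It may not. The example is a subgroup of index two in a group studied in \cite{AFGR}, Section 4, and it uses the weak convergence observed there.

\begin{exam}\label{counter} On the space $c$ of convergent sequences, let $D_A$ change the signs of the coordinates in a finite set $A\subset\N$. The countable group $G=\{\pm D_A: |A|\ \mbox{even}\}$ has a distinguished point, but it is not the isometry group of any equivalent norm.
\end{exam}

\pf Every $g\neq\Id$ in $G$ moves $(1,1,\ldots)$ by a distance $2$. Let $N$ be a $G$-invariant equivalent norm and let $x\in c$. The unit vectors $e_n$ are weakly null, so $D_{\{1,n\}}x=D_{\{1\}}x-2x(n)e_n$ tends weakly to $D_{\{1\}}x$. Hence $N(D_{\{1\}}x)\leq N(x)$. Being an involution, $D_{\{1\}}$ is an isometry of $N$, and it is not in $G$. \pff

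\subsection{Representable countable groups}

The actions used below are essentially those of \cite{FG}. In each case $(*)$ is witnessed by a coordinate functional, so no preliminary renorming is required.

\begin{theo}\label{product}{\rm (\cite{FG}, Theorems 12 and 16)} Let $X$ be a separable real Banach space and let $G$ be a group. Then $\{-1,1\}\times G$ is representable in $X$ in each of the following cases:
\begin{itemize}
\item $G$ is finite and $\dim X\geq|G|$;
\item $G$ is countable and $X$ has an infinite-dimensional complemented subspace with a symmetric basis.
\end{itemize}
\end{theo}

\pf Write $X=S\oplus Z$. In the first case take $S$ with a basis $(e_\omega)$ indexed by $G$, and in the second take $S$ with a symmetric basis $(e_\omega)$ indexed by $G\times\N$. Left multiplication on the indices gives a bounded action $\pi$ of $G$ on $S$. Set $\rho(\epsilon,g)=\epsilon(\pi(g)\oplus\Id_Z)$. The range of $\rho$ is a bounded group containing $-\Id$.

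Let $x_0$ be a basis vector, and let $f$ be its coordinate functional, extended by $0$ on $Z$. Then $f(x_0)=1$, while $f(\rho(\epsilon,g)x_0)\leq0$ for $(\epsilon,g)\neq(1,1)$. So $\rho$ is injective and its range satisfies $(*)$. \pff

A space has a symmetric decomposition if it is isomorphic to a sum $(\sum\oplus Y)_S$ of infinitely many copies of a space $Y\neq\{0\}$, taken with respect to a symmetric basis of a space $S$. The signed permutations of the summands then form a bounded group. In \cite{FG}, Theorem 14, the next result is proved under the further assumption that $X$ has the Radon--Nikodym Property or is of the form $c_0(Y)$ or $\ell_p(Y)$. See \cite{FR} for related results on closed subgroups of $S_\infty$.

\begin{theo}\label{central} Let $X$ be a separable real Banach space with a symmetric decomposition. Every countable group $G$ with a normal subgroup $\{1,j\}$ of order two is representable in $X$.
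\end{theo}

\pf The element $j$ is central. So $G$, acting on $\Omega=G\times\N$ by left multiplication, permutes the pairs $\{\omega,j\omega\}$. Choose one point in each pair and index the summands of $X$ by the chosen points. Each $x\in X$ then extends uniquely to a function $x:\Omega\to Y$ with $x(j\omega)=-x(\omega)$. The formula $(\rho(g)x)(\omega)=x(g^{-1}\omega)$ defines an action of $G$ by signed permutations of the summands, and $\rho(j)=-\Id$.

Fix $\omega_0\in\Omega$, and take $y\in Y$ and $y^*\in Y^*$ with $y^*(y)=1$. Let $x_0$ be supported on $\{\omega_0,j\omega_0\}$ with $x_0(\omega_0)=y$, and let $f(x)=y^*(x(\omega_0))$. Then $f(\rho(g)x_0)$ equals $1$ for $g=1$, equals $-1$ for $g=j$, and is $0$ otherwise. So $\rho$ is injective and its range satisfies $(*)$. \pff

\begin{coro}{\rm (\cite{FG}, Corollary 15)} Let $X$ be one of the real spaces $c_0$, $C([0,1])$, $\ell_p$ or $L_p$, $1\leq p<\infty$. The countable groups representable in $X$ are exactly those with a normal subgroup of order two.
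\end{coro}

\pf The subgroup $\{\pm\Id\}$ is normal in any isometry group. Conversely, each of these spaces is isomorphic to $c_0(X)$ or to $\ell_p(X)$, so Theorem \ref{central} applies. \pff

\end{document}
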